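\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hl}{\hat{\lambda}}

\begin{document}

\begin{center}
\textbf{Three Thresholds for the Largest Eigenvalue of Sparse Random Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\lambda_1$ be the largest adjacency eigenvalue of the Erdős--Rényi graph $G(n,p_n)$. The convergence of $(\lambda_1-\E[\lambda_1])/\sqrt{p_n(1-p_n)}$ to $N(0,2)$ was known for $n\min(p_n,1-p_n)\geq B(\log n)^4$ and conjectured for $np_n\gg\log n$. This paper finds all sequences $p_n$ for which it holds. At the sparse end the threshold is $np_n\sim\sqrt{3\log n/\log\log n}$, and at the dense end the condition is $n^2(1-p_n)\to\infty$. The constant $3$ becomes $2$ if any deterministic centering is allowed, and $4$ if the variance is required to converge as well. Each of the three properties is equivalent to an explicit condition on $p_n$, and the three critical windows are described.
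\end{abstract}

\section{Introduction}\label{intro}

The largest eigenvalue of a sparse random graph has two competing sources. The average degree produces an eigenvector spread over the whole graph, while the vertices of highest degree produce eigenvectors concentrated near them. The question studied here is when the first source alone governs the fluctuations. Throughout, $A=(a_{xy})_{1\leq x,y\leq n}$ is symmetric, and its entries above the diagonal are independent Bernoulli variables with parameter $p=p_n\in(0,1)$. The diagonal either vanishes, so that $A$ is the adjacency matrix of $G(n,p)$, or consists of further independent Bernoulli variables with parameter $p$. All statements and proofs cover both conventions. Let $\lambda_1$ be the largest eigenvalue of $A$, and
\[d=np,\qquad \sigma=\sqrt{p(1-p)},\qquad \ell=\frac{\log n}{\log\log n}.\]

Füredi and Komlós~\cite{FK} showed that for fixed $p$, $\lambda_1$ is asymptotically normal with variance $2\sigma^2$. Erdős et al.~\cite{EKYY} obtained
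\begin{equation}\label{clt}
\frac{\lambda_1-\E[\lambda_1]}{\sigma}\Rightarrow N(0,2)
\end{equation}
when $d$ exceeds a large enough power of $\log n$ and $p$ is bounded away from $1$. Diaconu~\cite{Dia} deduced (\ref{clt}) from a trace CLT for $n\min(p,1-p)\geq B(\log n)^4$, with $B$ universal, which appears to be the widest range in the literature. The conjecture that $d\gg\log n$ suffices is recorded in \cite{Dia} and attributed there to \cite{EKYY}. As for the variance, Lugosi et al.~\cite{LMZ} proved $\Var(\lambda_1)=O(p)$ for $d\geq C(\log n)^3$, observed that this fails for very small $p$, and asked what happens in between. Lei~\cite{Lei} extended their bound to $d$ of order $\log n$.

Below that scale, vertices of high degree create eigenvalues outside the bulk (Benaych-Georges et al.~\cite{BBK}, Alt et al.~\cite{ADK1}). Krivelevich and Sudakov~\cite{KS} proved $\lambda_1=(1+o_p(1))\max(\sqrt{\Delta},d)$, where $\Delta$ is the maximal degree, so these eigenvalues take the lead at $d\sim\sqrt{2\ell}$. Alt et al.~\cite{ADK2} showed that the largest of them have Poisson statistics down to $d=(\log\log n)^{4+c}$. They also described the crossover with the eigenvalue near $d$, which they call stray, and noted that it fluctuates on a much smaller scale than the others. Hiesmayr and McKenzie~\cite{HM} extended the Poisson statistics to constant and slowly vanishing $d$.

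It turns out that $\log n$ plays no role in (\ref{clt}), and that $\sqrt{2\ell}$ is not its threshold either. Let $X$ be Poisson with mean $d$, let $Z$ be an independent standard normal variable, and put
\begin{equation}\label{kappa}
Y=X+\frac{Z}{\sqrt d}-(d^2+d+2),\qquad \kappa_0=n\PP(Y>0),\qquad \kappa_i=\frac{n\E[Y_+^i]}{(2d\sqrt p)^i},\quad i=1,2,
\end{equation}
where $y_+=\max(y,0)$.

\begin{theorem}\label{th1}
Let $p_n\in(0,1)$ be an arbitrary sequence.

$(a)$ There are deterministic $t_n$ with $(\lambda_1-t_n)/\sigma\Rightarrow N(0,2)$ if and only if $\kappa_0\to0$ and $n^2(1-p)\to\infty$.

$(b)$ The convergence (\ref{clt}) holds if and only if $\kappa_1\to0$ and $n^2(1-p)\to\infty$.

$(c)$ $\Var(\lambda_1)/\sigma^2\to2$ if and only if $\kappa_2\to0$, and $\Var(\lambda_1)=O(\sigma^2)$ if and only if $\kappa_2=O(1)$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $\delta>0$ and suppose $n^2(1-p)\to\infty$. The properties of $\lambda_1$ in $(a),(b),(c)$ hold for $d\geq(1+\delta)\sqrt{\gamma\ell}$ and fail for $d\leq(1-\delta)\sqrt{\gamma\ell}$, where $\gamma=2,3,4$, respectively.
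\end{corollary}

In particular, the conjecture above is true, with the necessary proviso at the dense end, and part $(c)$ gives the exact range of the variance bound in \cite{LMZ}. Inside the critical windows, $\kappa_0$ measures a loss of mass, $\kappa_1$ a shift of the mean, and $\kappa_2$ an excess of variance.

\begin{theorem}\label{th2}
Suppose $\kappa_0=O(1)$. There are deterministic $\mu=\mu_n$ with the following properties. If $n^2(1-p)\to\infty$, then for every $y\in\mathbb{R}$,
\begin{equation}\label{window0}
\PP(\lambda_1\leq\mu+y\sigma)=e^{-\kappa_0}\,\PP(N(0,2)\leq y)+o(1).
\end{equation}
If $\kappa_0\to0$, then
\begin{equation}\label{window12}
\E[\lambda_1]=\mu+(1+o(1))\kappa_1\sigma+o(\sigma),\qquad \Var(\lambda_1)=(1+o(1))(2+\kappa_2)\sigma^2.
\end{equation}
\end{theorem}

The variable $Y$ arises as follows. A vertex of degree $X\approx d^2$ generates an eigenvalue whose square is about $X+d+1+Z/\sqrt d$, where $Z$ records the size of its second neighborhood, while the stray eigenvalue has square about $d^2+2d+3$. Thus one vertex lifts $\lambda_1$ by about $Y_+/(2d)$. Such lifts are enormous compared with $\sigma$, so they affect the mean and the variance even when they are too rare to affect the limit law.

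The proof removes the vertices of degree above $0.8d^2$, compares the largest eigenvalue of what remains with the average degree, and then restores the removed vertices. Several of its ingredients come from earlier work. Deleting vertices of high degree goes back to Feige and Ofek~\cite{FO}, and splitting a graph according to degrees is the approach of \cite{KS}. The Efron--Stein inequality is combined with eigenvector delocalization in \cite{LMZ,Lei}. The leading role of the average degree and the expansion in subsection~\ref{s24} appear in \cite{FK,EKYY}. The two eigenvalue locations just mentioned have counterparts in \cite{ADK2,HM}; they are derived again because the second is needed on events of polynomially small probability. The main new step is a delocalization bound that tolerates degrees of order $d^2$ (Lemmas~\ref{barrier} and \ref{deloc}).

Section~\ref{sect2} proves a CLT for the truncated matrix, section~\ref{sect3} studies the removed vertices, and section~\ref{sect4} derives the results above.

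\section{Truncated CLT}\label{sect2}

In what follows, $n$ is large, $C,c>0$ are universal constants that may change from line to line, $\chi$ denotes an indicator, and inequalities between vectors are entrywise. A loop counts as an edge and as a cycle. Let
\[D_x=\sum_y a_{xy},\qquad \Delta=\max_xD_x,\qquad w=n^{-1/2}[1\ 1\ \ldots\ 1]^T,\qquad \overline D=w^TAw.\]
Chernoff's bound is often used in the form $\PP(\xi\geq t)\leq(e\E[\xi]/t)^t$, for $\xi$ binomial or Poisson and $t>0$.

Put $\theta=d^2\log d/\log n$ and $\pi_j=\PP(X=j)$. By passing to subsequences, it suffices to consider four regimes:
\[\text{(I) }\theta\geq4,\qquad \text{(II) }0.9\leq\theta<4,\qquad \text{(III) }\theta<0.9,\ d\geq(\log n)^{-0.9},\qquad \text{(IV) }d<(\log n)^{-0.9}.\]
In (III) and (IV), let $k$ be the largest integer with $n\pi_k\geq\log n$. Then $k+1\leq\log n$, and with probability $1-o(1)$,
\begin{equation}\label{maxdeg}
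\lambda_1^2\geq\Delta\geq k.
\end{equation}
For $k\geq1$ this follows from Chebyshev's inequality: the indicators of $\{D_x\geq k\}$ have means at least $(1-o(1))\pi_k$ and covariances $O(p\pi_{k-1}^2)=O(\pi_k^2k^2/(nd))=o(\pi_k^2)$, since $nd\geq\log n$ if $k=1$ and $nd\geq\sqrt n$ if $k\geq2$. In (III), Stirling's formula gives $k\asymp\ell$ and $k\log(k/d)\sim\log n$, so $\theta<0.9$ implies $d\leq0.95\sqrt k$.

Set $z=d$ in (I) and (II), and $z=\sqrt k$ in (III). Thus $z\geq d$ and $z^2\geq c\ell$, with $z^2\asymp\ell$ in (II) and (III). Let
\[L=z^{1.01},\qquad K=0.8z^2.\]
Call $x$ \textit{light} if $D_x\leq L$, \textit{heavy} if $D_x>L$, and a \textit{hub} if $D_x>K$. Note that
\begin{equation}\label{q}
\PP(D_x\geq K-3)\leq q:=\Big(\frac{ed}{K-3}\Big)^{K-3}=\begin{cases}n^{-(0.8+o(1))\theta}&\text{in (I), (II),}\\ n^{-0.8+o(1)}&\text{in (III),}\end{cases}
\end{equation}
so $q\leq n^{-0.71}$. Let $\hA$ be $A$ with the rows and columns of the hubs replaced by zeros, $\hl$ its largest eigenvalue, $v$ a corresponding unit eigenvector, and $\mu=\E[\hl]$.

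\begin{proposition}\label{prop1}
In (I) and (II), $\Var(\hl-\overline D)\leq Cd^{-0.97}\sigma^2$.
\end{proposition}

Since $\overline D$ is a sum of independent terms bounded by $2/n$, with $\Var(\overline D)=(2+o(1))\sigma^2$, this yields
\begin{equation}\label{hatclt}
\Var(\hl)=(2+o(1))\sigma^2,\qquad\text{and}\qquad \frac{\hl-\mu}{\sigma}\Rightarrow N(0,2)\quad\text{if }n^2(1-p)\to\infty.
\end{equation}
In the latter case $(\hl-\mu)^2/\sigma^2$ is therefore uniformly integrable. The subsections are arranged as follows:
\begin{itemize}
\item \ref{s21} describes the edges at heavy vertices and obtains a spectral gap for $\hA$;
\item \ref{s22} bounds the entries of $v$;
\item \ref{s23} proves Proposition~\ref{prop1};
\item \ref{s24} locates $\mu$.
\end{itemize}

\subsection{Heavy Vertices}\label{s21}

The \textit{heavy graph} consists of the edges with at least one heavy endpoint. Write $\hA=A_0+A_1$, where $A_0$ contains the edges with no heavy endpoint.

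\begin{lemma}\label{structure}
In (I)--(III), there is an event $\Omega$ with $\PP(\Omega^c)=O(n^{-10})$ on which:

$(a)$ at most $n/z^4$ vertices are heavy, and none is if $d>\log n$;

$(b)$ $\|A_0-dww^T\|\leq C\sqrt L$;

$(c)$ each component of the heavy graph has at most $C\ell$ edges, and becomes a tree once at most $C$ of them are deleted. In particular, $\Delta\leq Cz^2$.
\end{lemma}

\begin{proof}
If $d>\log n$, a heavy vertex exists with probability at most $ne^{-L}\leq n^{-10}$. Hence for $(a)$ and $(c)$ it can be assumed that $d\leq z\leq\log n$.

$(a)$ A set of $m=\lceil n/z^4\rceil$ heavy vertices meets at least $mL/2$ edges, out of at most $mn$ possible ones. Such a set exists with probability at most $(ez^4)^m(2ed/L)^{mL/2}\leq e^{-m}$.

$(b)$ Theorem 2.1 of Le et al.~\cite{LLV} states the following for $G(n,p)$ and $s\geq1$. With probability at least $1-n^{-s}$, whenever the weights of the edges incident with a set of at most $10n/d$ vertices are reduced in any way, the resulting matrix $A'$, with maximal degree $d'$, satisfies $\|A'-\E[A]\|\leq Cs^{3/2}(\sqrt d+\sqrt{d'})$. Apply this with $s=10$, deleting all edges at heavy vertices. The diagonal changes the norm by $O(1)$.

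$(c)$ Let $M=C_1\ell$. A component with $m$ heavy vertices and at least $M$ edges has at least $M_m=\max(M,mL/2)$ edges, all meeting its heavy vertices. It contains a tree with at most $2m$ vertices that includes the heavy ones, and at least $M_m/2$ of its edges lie outside this tree. The expected number of subtrees with $t$ vertices in the whole graph is at most $n^tt^{t-2}p^{t-1}/t!\leq n(ez)^t$, and there are at most $2^t$ ways to designate the heavy vertices. As $2m\leq4M_m/L$, such a component exists with probability at most
\[\sum_{1\leq m\leq n}2n(2ez)^{2m}(4ed/L)^{M_m/2}\leq n^2z^{-0.004M}\leq n^{-10}\]
for $C_1$ large. Finally, the expected number of connected subgraphs with $t\leq M+1$ vertices and $t-1+j$ edges is at most $n(ez)^t(t^2p)^j\leq n^{C-j/2}$, and $j$ can be taken to be a large constant.
\end{proof}

The next lemma controls $A_1$ both in operator norm and in a weighted supremum norm.

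\begin{lemma}\label{barrier}
On $\Omega$ there is $\psi\in[1,z]^n$ with $\psi_y\leq C$ for all light $y$, and $A_1\psi\leq0.91z\psi$.
\end{lemma}

\begin{proof}
Call a light vertex \textit{shared} if it has at least two heavy neighbors. Put $\psi_x=D_x/(0.9z)$ if $x$ is heavy and not a hub, $\psi_x=C_1$ if $x$ is shared, and $\psi_x=1$ otherwise.

Consider a component of the heavy graph with $m$ heavy vertices and $t$ light vertices, $t'$ of which are shared. By Lemma~\ref{structure}$(c)$, the degrees of its heavy vertices add up to $O(z^2)$. Hence $m=O(z^{0.99})$, and the sum of $\psi$ over these vertices is at most $C_2z$, with $C_2\geq1$ independent of $C_1$. The number of edges lies between $t+t'$ and $t+m+C$, so $t'\leq m+C$. Take $C_1=2C_2$.

If $x$ is heavy and not a hub, then $(A_1\psi)_x\leq D_x+C_1t'+C_2z=(1+o(1))D_x\leq0.91z\psi_x$. If $x$ is shared, then $(A_1\psi)_x\leq C_2z\leq0.91z\psi_x$. For any other light $x$, $(A_1\psi)_x\leq K/(0.9z)<0.9z$, and the rows of the hubs vanish.
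\end{proof}

Since $A_1$ is symmetric with nonnegative entries and $\psi$ is positive, $\|A_1\|\leq0.91z$ on $\Omega$. At most $(K+1)n/z^4\leq n/z^2$ columns of $A_1$ are nonzero, so $\|A_1w\|\leq1$. With $\Pi=I-ww^T$, Lemma~\ref{structure}$(b)$ now gives
\begin{equation}\label{block}
\|\hA-dww^T\|\leq0.92z,\qquad \|\hA-dww^T-\Pi A_1\Pi\|\leq C\sqrt L.
\end{equation}
In (III), it follows that $\|\hA\|\leq0.96z$ on $\Omega$. In (I) and (II), it follows that on $\Omega$
\begin{equation}\label{gap}
\hl=d+O(\sqrt L),\qquad \max_{j\geq2}|\lambda_j(\hA)|\leq0.92d,\qquad 1-(v^Tw)^2\leq Cd^{-0.99},
\end{equation}
the last bound because $(0.08d)^2(1-(v^Tw)^2)\leq\|(\hA-d)w\|^2\leq CL$.

\subsection{Delocalization}\label{s22}

\begin{lemma}\label{deloc}
In (I) and (II), on $\Omega$, $\|v\|_4^4\leq Cd^{1.03}/n$ and $\|v\|_\infty\leq Cdn^{-0.485}$. In particular, $\|v\|_\infty^2\leq n^{-0.96}$ if $d\leq\log n$.
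\end{lemma}

\begin{proof}
Let $W_0=A_0-dww^T$ and $R=(\hl-A_1)^{-1}=\sum_{j\geq0}\hl^{-j-1}A_1^j$. Since $\hl\geq0.99d$, the matrix $R$ has nonnegative entries, $\|R\|\leq C/d$, and $R\psi\leq C\psi/d$. The eigenvalue equation reads $v=RW_0v+(v^Tw)\,dRw$, and $\|RW_0\|\leq Cd^{-0.495}$. Hence
\[v=(v^Tw)\sum_{j\geq0}f_j,\qquad f_j=(RW_0)^jdRw,\qquad \|f_j\|_2\leq C(Cd^{-0.495})^j.\]
By Lemmas~\ref{structure}$(a)$ and \ref{barrier}, $\sum_x\psi_x\leq\sum_x\psi_x^4\leq Cn$. As $A_0$ involves only light vertices, $(A_0+dww^T)\psi\leq CL\psi$, and therefore
\[|f_j|\leq C(Cd^{0.01})^jn^{-1/2}\psi.\]
This bound grows with $j$, but much more slowly than the previous one decays, so the two can be interpolated. It gives $\|f_0\|_4^4\leq C/n$, and together they give
\[\|f_j\|_4^4\leq\|f_j\|_\infty^2\|f_j\|_2^2\leq\frac{Cd^2}{n}(Cd^{-0.97})^j,\qquad \|f_j\|_\infty\leq\|f_j\|_\infty^{0.97}\|f_j\|_2^{0.03}\leq Cdn^{-0.485}(Cd^{-0.005})^j.\]
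Use the triangle inequality, with the first estimate for $j\geq1$ and the second for $j\geq0$.
\end{proof}

\subsection{Variance of $\hl-\overline D$}\label{s23}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $f(A)=\hl-\overline D$, and let $A^{xy}$ be $A$ with $a_{xy}=a_{yx}$ flipped. The Efron--Stein inequality (\cite[Theorem 3.1]{BLM}) gives
\begin{equation}\label{ES}
\Var(f)\leq\sigma^2\,\E\Big[\sum_{x\leq y}(f(A^{xy})-f(A))^2\Big].
\end{equation}
Regard $\Omega$ as a set of matrices, and split the terms of the sum into three classes.

\underline{Case 1:} $A\in\Omega$ and $D_x,D_y\leq K-1$. The flip preserves the hubs and changes both $A$ and $\hA$ by $F=A^{xy}-A$, with $\|F\|=1$. For a unit vector $\alpha v+u$ with $u\perp v$, (\ref{gap}) gives
\[(\alpha v+u)^T(\hA+F)(\alpha v+u)\leq\hl+v^TFv+2\|Fv\|\,\|u\|-(0.07d-2)\|u\|^2.\]
So the largest eigenvalue of $\hA+F$ lies between $\hl+v^TFv$ and $\hl+v^TFv+C\|Fv\|^2/d$, while $\overline D$ changes by $w^TFw$. Thus
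\[|f(A^{xy})-f(A)|\leq2|v_xv_y-n^{-1}|+C(v_x^2+v_y^2)/d.\]
Since $\sum_{x,y}(v_xv_y-n^{-1})^2=2(1-(v^Tw)^2)$, the squares add up to at most $Cd^{-0.99}+Cn\|v\|_4^4/d^2\leq Cd^{-0.97}$, by (\ref{gap}) and Lemma~\ref{deloc}.

\underline{Case 2:} $A\in\Omega$ and $\max(D_x,D_y)>K-1$. This forces $d\leq\log n$, and has probability at most $2q$. If also $A^{xy}\in\Omega$, then the two truncated matrices differ in $O(d^2)$ entries, all in the rows and columns $x,y$. Testing each on the top eigenvector of the other, Lemma~\ref{deloc} shows that their largest eigenvalues differ by $O(d^2n^{-0.96})$. Moreover $\PP(A^{xy}\notin\Omega)\leq\PP(\Omega^c)/p=O(n^{-9})$, and $|f|\leq n$. The contribution to the expectation in (\ref{ES}) is $O(n^2qd^4n^{-1.92}+n^{-5})=O(n^{-0.6})=O(d^{-0.97})$.

\underline{Case 3:} $A\notin\Omega$. The contribution is $O(n^4\cdot n^{-10})$.
\end{proof}

\subsection{Location of $\hl$}\label{s24}

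\begin{lemma}\label{location}
In (II), $\mu=d+1+d^{-1}+O(d^{-2})$, and so $\mu^2=d^2+2d+3+O(d^{-1})$.
\end{lemma}

\begin{proof}
Let $W=\hA-dww^T$ and $\rho_j=w^TW^jw$. On $\Omega$, $(\hl-W)v=d(v^Tw)w$ and $v^Tw\neq0$, so $1=d\,w^T(\hl-W)^{-1}w$. Since $\|W\|\leq0.92d$ and $\rho_6=\|W^3w\|^2$,
\begin{equation}\label{secular}
\hl/d=\sum_{0\leq j\leq5}\rho_j\hl^{-j}+O(\rho_6d^{-6}).
\end{equation}
Replacing $\hl$ by $\mu$ here costs $O(|\hl-\mu|/d)$, which has expectation $O(n^{-1/2})$ by (\ref{hatclt}).

On $\Omega$, the rows of $W$ and $A-dww^T$ have absolute sums $O(d^2)$, and the entries of $A-\hA$ add up to $O(d^2)$ times the number of hubs. Telescoping, (\ref{q}), and $\|\E[A]-dww^T\|\leq p$ give
\[\E[\rho_j\chi_\Omega]=\E[w^T(A-\E[A])^jw]+O(n^{-1/2}),\qquad j\leq6.\]
The last expectation is $n^{-1}$ times a sum over walks of length $j$ that use each of their edges at least twice. An isomorphism class of such walks contributes $d^i+O(d^4/n)$ if it spans a tree with $i$ edges, and $O(d^3/n)$ otherwise. For $j=1,\ldots,6$ the totals are $0,\ d,\ d,\ 2d^2+d,\ O(d^2),\ O(d^3)$, up to these errors. Taking expectations on $\Omega$ in (\ref{secular}),
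\[\mu=d+d^2\mu^{-2}+d^2\mu^{-3}+2d^3\mu^{-4}+O(d^{-2}).\]
As $\mu\sim d$, this gives first $\mu=d+1+O(d^{-1})$, and then $\mu=d+(1-2d^{-1})+d^{-1}+2d^{-1}+O(d^{-2})$.
\end{proof}

\section{Hubs}\label{sect3}

This section attaches a local eigenvalue to each hub. Subsection~\ref{s31} shows that $\lambda_1$ is essentially the maximum of these and $\hl$, and subsection~\ref{s32} matches their tails with those of $Y$. Except in Lemma~\ref{Ylemma}, the regime is (II) or (III). Let
\[r=\lceil(\log z)^2\rceil,\qquad \eta=z^{-10},\qquad \varepsilon=n^{0.88-\max(\theta,0.9)}\leq n^{-0.02}.\]
Then $\sigma=o(\eta)$, and on $\Omega$ every ball of radius $2r$ has $n^{o(1)}$ vertices and edges.

\subsection{Local Eigenvalues}\label{s31}

For a vertex $x$, let $g_x$ be the indicator vector of its neighbors other than $x$, and let $A^{(x)}$ be $A$ with row and column $x$ replaced by zeros. Put
\[b_j=b_j(x)=g_x^T(A^{(x)})^jg_x,\qquad \phi_x(t)=\sum_{0\leq j\leq r}b_jt^{-j-1}.\]
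If $x$ is a hub, let $\Lambda_x$ be the unique positive solution of $t=\phi_x(t)$, and otherwise let $\Lambda_x=0$. Set
\[\Lambda=\max_x\Lambda_x,\qquad m(t)=n\PP(\Lambda_x>t),\quad t>0.\]
The event $\{\Lambda_x>t\}$ is increasing, and when it occurs it is guaranteed by the edges in the ball of radius $r$ around $x$. Call a hub \textit{isolated} if the ball of radius $2r$ around it spans a tree and contains no other hub. Let $\Omega'\subset\Omega$ be the event that, in addition, all hubs are isolated and there are at most $n^{0.3}$ of them.

\begin{lemma}\label{poisson}
The expected number of hubs that are not isolated is at most $\varepsilon$, and $\PP(\Omega')\geq1-\varepsilon$. Moreover, for all $t>0$,
\begin{equation}\label{pois}
|\PP(\Lambda\leq t)-e^{-m(t)}|\leq\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Given a path between two vertices, they can both be hubs only if each has at least $K-3$ edges that neither lie on the path nor join the two. So the expected number of ordered pairs of hubs within distance $2r$ is at most $n\sum_{j\leq2r}d^jq^2\leq n^{1+o(1)}q^2$. If the ball around $x$ is not a tree, it contains a path from $x$, possibly trivial, followed by a cycle, with $j\leq4r+1$ edges and $j$ vertices in all. The expected number of such hubs is at most $\sum_{j\leq4r+1}jd^jq\leq n^{o(1)}q$. The expected number of ordered pairs of hubs is at most $n^2q^2$, so there are more than $n^{0.3}$ hubs with probability at most $2n^{1.4}q^2$. By (\ref{q}), all three bounds are $o(\varepsilon)$.

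Let $N=|\{x:\Lambda_x>t\}|$ and $m=m(t)$. For a sum $N$ of $n$ indicators of equally likely increasing events, the Stein--Chen method (\cite[Chapter 2]{BHJ}) bounds the total variation distance to the Poisson law of the same mean $m$ by
\[\min(1,m^{-1})\big(\E[N(N-1)]-m^2+2m^2/n\big).\]
For hubs $x,x'$ at distance more than $2r$, the events $\{\Lambda_x>t\}$ and $\{\Lambda_{x'}>t\}$ are guaranteed by disjoint sets of edges. By the van den Berg--Kesten inequality~\cite{BK}, two increasing events occur disjointly with probability at most the product of their probabilities. Hence $\E[N(N-1)]\leq m^2+n^{1+o(1)}q^2$. Since $m/n\leq q$, (\ref{pois}) follows.
\end{proof}

\begin{lemma}\label{sandwich}
Always $\lambda_1\geq\max(\hl,\Lambda)$. On $\Omega'$,
\[\lambda_1\leq\max(\hl+n^{-0.6},\Lambda+\eta)\quad\text{in (II)},\qquad \lambda_1\leq\max(0.99z,\Lambda+\eta)\quad\text{in (III)}.\]
\end{lemma}

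\begin{proof}
Clearly $\lambda_1\geq\hl$. For $t>\lambda_1$, the matrix $t-A$ is positive definite, so its Schur complement at $x$ is positive. Thus $t>g_x^T(t-A^{(x)})^{-1}g_x\geq\phi_x(t)$, and $t>\Lambda_x$.

Work now on $\Omega'$, and suppose $\lambda=\lambda_1$ exceeds the first term of the relevant maximum. Let $Q$ be the matrix whose columns are the $g_x$, for $x$ a hub. No edge joins two hubs or a hub to itself, and $\lambda>\hl$. Eliminating the other coordinates from the eigenvalue equation therefore shows that $\lambda$ is an eigenvalue of
\[Q^T(\lambda-\hA)^{-1}Q=\sum_{0\leq j\leq r}\lambda^{-j-1}Q^T\hA^jQ+Q^T(\hA/\lambda)^{r+1}(\lambda-\hA)^{-1}Q.\]
As the hubs are isolated, the sum over $j$ is the diagonal matrix with entries $\phi_x(\lambda)$, and $\|Q\|^2\leq\Delta\leq Cz^2$. All eigenvalues of $\hA$, apart from $\hl$ in (II), have modulus at most $0.97\lambda$. They contribute at most $Cz\cdot0.97^r=o(\eta)$ to the norm of the last term. In (II), by Lemma~\ref{deloc}, $\hl$ contributes at most
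\[\frac{\|Q^Tv\|^2}{\lambda-\hl}\leq n^{0.6}\cdot n^{0.3}\Delta^2n^{-0.96}=o(\eta).\]
Hence some hub has $\lambda-\eta\leq\phi_x(\lambda)\leq\phi_x(\lambda-\eta)$, that is, $\lambda-\eta\leq\Lambda_x$.
\end{proof}

For a neighbor $y\neq x$ of $x$, let $N_y$ be the number of its neighbors outside the ball of radius $1$ around $x$, and let $M_x=\sum_yN_y$. Write $S_j$ for the sphere of radius $j$ around $x$.

\begin{lemma}\label{expansion}
On $\Omega$, an isolated hub $x$ with $\Lambda_x\geq0.99z$ satisfies
\begin{equation}\label{rough}
D_x\leq\Lambda_x^2\leq D_x+CM_x/z^2,
\end{equation}
\begin{equation}\label{fine}
\Lambda_x^2=D_x+M_x\Lambda_x^{-2}+\Big(\sum_yN_y^2+|S_3|\Big)\Lambda_x^{-4}+O(b_6z^{-6}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the restriction of $\hA$ to the ball of radius $2r$ around $x$. Then $b_j=g_x^T\Gamma^jg_x$ for $j\leq r$, and $\|\Gamma\|\leq0.92z+pn^{o(1)}\leq0.93z$ by (\ref{block}). Since the ball is a tree, $b_j=0$ for odd $j$, while $b_0=D_x$, $b_2=M_x$, and $b_4=\sum_yN_y^2+|S_3|$. For even $j$, $b_j=\|\Gamma^{j/2}g_x\|^2$, so $b_{j+2}\leq(0.93z)^2b_j$. Insert this in $\Lambda_x^2=\sum_{j\leq r}b_j\Lambda_x^{-j}$.
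\end{proof}

\subsection{Tails of $\Lambda_x$}\label{s32}

Let $h=d^2+d+2$ and $T(s)=\PP(Y>s)$.

\begin{lemma}\label{Ylemma}
$(a)$ For $i=0,1,2$, $\kappa_i\to0$ in (I), $\kappa_i=n^{1+i/2-\theta+o(1)}$ in (II), and $\kappa_i\to\infty$ in (III) and (IV).

$(b)$ In (II), uniformly in $s\in[0,20]$ and with $J=\lceil h+s\rceil$, one has $\pi_J=n^{-\theta+o(1)}$ and
\begin{equation}\label{twoterm}
T(s)=\sum_{j\in\{J-1,J\}}\pi_j\PP\big(Z>\sqrt d\,(h+s-j)\big)+o(\pi_J),\qquad \pi_J/2\leq T(s)\leq Cd\pi_J.
\end{equation}
Furthermore, for $i=1,2$,
\begin{equation}\label{Ymom}
\E[Y^2\chi_{Y>20}]\leq Cd^{-20}T(0),\qquad cd^{-2}T(0)\leq\E[Y_+^i]\leq CT(0).
\end{equation}
\end{lemma}

\begin{proof}
$(b)$ The size of $\pi_J$ is given by Stirling's formula. Since $\pi_{j+1}/\pi_j=d/(j+1)$,
\begin{equation}\label{ratios}
\sum_{j>J}\pi_j\leq C\pi_J/d,\qquad \pi_j\leq(2d)^{J-j}\pi_J\quad\text{for }j\leq J.
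\end{equation}
For $j\leq J-2$ one has $h+s-j\geq(J-j)/2$, so the Gaussian factor is at most $e^{-d(J-j)^2/8}$. This proves (\ref{twoterm}). Next, $\PP(X>t+1)\leq(2/d)\PP(X>t)$ for $t\geq d^2/2$. Apply this repeatedly, conditionally on $Z$, when $|Z|\leq d^2$. The event $|Z|>d^2$ contributes only $O(e^{-d^4/4})=O(n^{-10})$, so both upper bounds in (\ref{Ymom}) follow. The lower bound holds because $\E[Y_+^i]\geq T(1)\geq cd^{-2}T(0)$ by (\ref{twoterm}).

$(a)$ Regime (II) is covered by $(b)$. In (I),
\begin{equation}\label{sumI}
\sum_{j>K}j^2(ed/j)^j\leq n^{-3.1}
\end{equation}
and $Y_+\leq X\chi_{X>K}+(Z/\sqrt d-0.2d^2)_+$. Hence $T(0)+\E[Y_+^2]=O(n^{-3.1})$ and $\kappa_i=O(n^{-1.1})$. In (III) and (IV), $2d\sqrt p\leq1$, so $\kappa_i\geq nT(1)$. Here $T(1)\geq\PP(Z>5)$ if $d\leq1$, and $T(1)\geq\pi_{\lceil h+1\rceil}/2\geq n^{-0.9-o(1)}$ if $d>1$.
\end{proof}

\begin{proposition}\label{prop2}
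In (II), $\PP(\Lambda_x^2>\mu^2+s')=(1+o(1))T(s)$, uniformly in $s\in[0,20]$ and $|s'-s|\leq d^{-0.6}$.
\end{proposition}

\begin{proof}
Let $J=\lceil h+s\rceil$. By (\ref{twoterm}), events of probability $o(\pi_J)$ can be discarded. This applies to the event that $\Omega$ fails or $x$ is a hub that is not isolated, whose probability is $O(\varepsilon/n)=O(n^{-\theta-0.12})$. Let $\mathcal E_j=\{D_x=j,\ a_{xx}=0\}$. Then $\PP(\mathcal E_j)=(1+o(1))\pi_j$ uniformly in $j\leq Cd^2$, and given $\mathcal E_j$, the $N_y$ are $j$ independent binomial variables with parameters $n-1-j$ and $p$.

\underline{Step 1:} Restrict the degree. The values $j>J$ can be discarded by (\ref{ratios}). If $j<d^2-C_1d$ with $C_1$ large, then $\Lambda_x^2>\mu^2+s'>d^2$ and (\ref{rough}) force $M_x\geq10d^3$, which has conditional probability at most $e^{-d^3}\leq n^{-10}$. It remains to consider $d^2-C_1d\leq j\leq J$. In this range $\pi_j\leq e^{Cd\log d}\pi_J$, so events of probability $O(e^{-d^{1.1}})$ given $\mathcal E_j$ can be discarded as well.

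\underline{Step 2:} Expand $\Lambda_x^2$. Let $\xi=M_x-jd$. Outside such events:

$(i)$ all vertices of $S_1\cup S_2\cup S_3$ have degree at most $d^{1.1}$, by Chernoff's bound and a union bound over paths from $x$;

$(ii)$ $|\xi|\leq d^{2.1}$, by Bernstein's inequality, as $M_x$ has variance $O(d^3)$;

$(iii)$ $\sum_yN_y^2=jd^2+O(d^{3.4})$, by $(i)$ and Bernstein's inequality for the variables $\min(N_y^2,d^{2.2})$, which have mean $d^2+O(d)$ and variance $O(d^3)$;

$(iv)$ there are $d|S_2|+O(d^3)$ edges between $S_2$ and $S_3$, as their number is binomial given the ball of radius $2$.

\noindent The failure probabilities in $(ii)$--$(iv)$, apart from that of $(i)$, are $O(e^{-cd^{1.2}})$. For an isolated hub $|S_2|=M_x$, so $|S_3|=jd^2+O(d^{3.1})$. Also $b_6\leq5jd^{3.3}$ by $(i)$, since $b_6$ counts closed walks of length $6$ in a forest that start in $S_1$. With $u=\Lambda_x^2$, (\ref{rough}) gives $u=j+O(d)=d^2+O(d)$, and (\ref{fine}) becomes
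\[u=j+\frac{jd+\xi}{u}+2+O(d^{-0.6})=j+d-\frac{d(u-j)}{u}+\frac{\xi}{d^2}+2+O(d^{-0.6}).\]
This shows first that $u-j=d+O(d^{0.1})$, and then that $d(u-j)/u=1+O(d^{-0.9})$. By Lemma~\ref{location},
\begin{equation}\label{key}
\Lambda_x^2-\mu^2=j-h+\xi/d^2+O(d^{-0.6}).
\end{equation}

\underline{Step 3:} Sum over $j$. For $j\leq J-2$, the event of interest and (\ref{key}) force $\xi\geq(J-j)d^2/4$. By Bernstein's inequality this has conditional probability at most $e^{-c(J-j)d}$, so these values contribute $o(\pi_J)$ by (\ref{ratios}).

For $j\in\{J-1,J\}$, put $y=\sqrt d\,(h+s-j)$, so $|y|\leq\sqrt d$. Given $\mathcal E_j$, $\xi$ has mean $o(1)$ and variance $d^3(1+O(d^{-1}))$. The Berry--Esseen theorem gives
\[\PP\big(\xi d^{-3/2}>y+O(d^{-0.1})\,\big|\,\mathcal E_j\big)=\PP\big(Z>y+O(d^{-0.1})\big)+O(d^{-3/2})=(1+o(1))\PP(Z>y)+O(d^{-3/2}),\]
where the last equality is checked separately for $y\leq\log d$ and $y>\log d$. Since $\pi_jd^{-3/2}=o(\pi_J)$, comparison with (\ref{twoterm}) finishes the proof.
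\end{proof}

\section{Eigenvalue CLT}\label{sect4}

Subsection~\ref{s41} proves Theorem~\ref{th2}. Subsections~\ref{s42} and \ref{s43} show that all three properties fail when $\kappa_0$ stays away from $0$, and subsection~\ref{s44} deduces Theorem~\ref{th1}.

\subsection{Asymptotic Law of $\lambda_1$}\label{s41}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Lemma~\ref{Ylemma}, only (I) and (II) can occur. Take $\mu=\E[\hl]$ and $U=\lambda_1-\hl\geq0$.

In (I), $U\leq\Delta\chi_{\Delta>K}$. If $K\geq n$, then $U=0$. Otherwise $\sigma^2\geq1/n$, while $\E[U^2]\leq n^{-2.1}$ by (\ref{sumI}). Thus $\E[U^2]=o(\sigma^2)$, and as all $\kappa_i\to0$, the claims follow from (\ref{hatclt}). Assume (II) from now on, so that $\sigma^2\sim p$.

\underline{Step 1:} The law. By Lemma~\ref{sandwich}, on $\Omega'$,
\[\{\hl\leq\mu+y\sigma-n^{-0.6},\ \Lambda\leq\mu-2\eta\}\subset\{\lambda_1\leq\mu+y\sigma\}\subset\{\hl\leq\mu+y\sigma,\ \Lambda\leq\mu+2\eta\}.\]
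For $t=\mu\pm2\eta$, (\ref{pois}) and Proposition~\ref{prop2} give $\PP(\Lambda\leq t)=e^{-\kappa_0}+o(1)$. By Proposition~\ref{prop1}, (\ref{window0}) follows once $\chi_{\Lambda>t}$ is shown to be asymptotically independent of $D^*=(\overline D-\E[\overline D])/\sigma$.

Now $\Cov(\chi_{\Lambda>t},a_{xx'})$ equals $1-p$ times the probability that $xx'$ is an edge whose deletion destroys $\{\Lambda>t\}$. All such edges lie in the ball of radius $r$ around any one hub with local eigenvalue above $t$, so on $\Omega$ there are at most $n^{o(1)}$ of them. Hence $\Cov(\chi_{\Lambda>t},D^*)\leq n^{-1+o(1)}/\sigma\to0$. If $\varphi$ is $1$-Lipschitz, then $D^*\pm\varphi(D^*)$ are increasing functions of the edges. Increasing functions have nonnegative covariance by Harris's inequality, so $|\Cov(\chi_{\Lambda>t},\varphi(D^*))|\leq\Cov(\chi_{\Lambda>t},D^*)\to0$, as required.

\underline{Step 2:} The moments of $U$. Suppose $\kappa_0\to0$. Let $i\in\{1,2\}$ and $V_\delta=(\Lambda-\mu+\delta)_+$, where $|\delta|\leq2\eta$. For $s\in[0,20]$ one has $(\mu-\delta+s/(2d))^2=\mu^2+s+O(d^{-1})$ and $\varepsilon=o(nT(s))$. So (\ref{pois}) and Proposition~\ref{prop2} give
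\[\PP(2dV_\delta>s)=(1+o(1))nT(s)\]
uniformly in this range. Since $V_\delta\leq\lambda_1\leq Cd^2$ on $\Omega$, (\ref{Ymom}) yields
\[\E[V_\delta^i\chi_{2dV_\delta>20}]\leq Cd^4nT(20)+O(n^{-8})=O(d^{-16}\kappa_0),\qquad \kappa_i\sigma^i\geq cd^{-4}\kappa_0.\]
Integrating the tails, $\E[V_\delta^i]=(1+o(1))n(2d)^{-i}\E[Y_+^i]=(1+o(1))\kappa_i\sigma^i$.

Let $\zeta=(|\hl-\mu|-\eta)_+$. The uniform integrability noted after (\ref{hatclt}) and $\sigma=o(\eta)$ give $\E[\zeta^2]=o(\sigma^2)$. By Lemma~\ref{sandwich},
\[V_{-\eta}-\zeta\leq U\leq V_{2\eta}+\zeta+n^{-0.6}+\lambda_1(1-\chi_{\Omega'}).\]
The last term has $i$th moment $O(d^4\varepsilon)$, which is negligible compared with $\kappa_i\sigma^i=n^{1-\theta+o(1)}$. Therefore
\begin{equation}\label{Umom}
\E[U^i]=(1+o(1))\kappa_i\sigma^i+o(\sigma^i),
\end{equation}
and $i=1$ gives the first part of (\ref{window12}).

\underline{Step 3:} The variance. One has $U\leq n^{-0.6}$ outside the event $\mathcal B=\{\Lambda>\mu-2\eta\}\cup\{\zeta>0\}\cup(\Omega')^c$, and $\PP(\mathcal B)\to0$. By uniform integrability, $\E[(\hl-\mu)^2\chi_{\mathcal B}]=o(\sigma^2)$. The Cauchy--Schwarz inequality then shows that $(\E[U])^2$ and $\E[(\hl-\mu)U]$ are both $o(\sigma^2+\E[U^2])$. Hence $\Var(\lambda_1)=(1+o(1))(2\sigma^2+\E[U^2])$, and (\ref{Umom}) completes the proof.
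\end{proof}

\subsection{Anticoncentration of $\lambda_1$}\label{s42}

When a hub determines $\lambda_1$, one extra edge at a neighbor of that hub moves $\lambda_1$ by much more than $\eta$, at the cost of only a constant factor in probability. For most of the range below, the resulting fluctuations are described in detail in \cite{ADK2,HM}.

\begin{proposition}\label{prop3}
Suppose (III) holds, or (II) holds with $\liminf\kappa_0>0$. Then there is no deterministic $t=t_n$ with $\PP(|\lambda_1-t|\leq\eta)\to1$, even along a subsequence.
\end{proposition}

\begin{proof}
Suppose there is. Then $t\leq Cz^2$. In (III), (\ref{maxdeg}) gives $t+\eta\geq z$. In (II), $\PP(\Lambda^2>\mu^2+d^{-0.6})$ is bounded below by (\ref{pois}) and Proposition~\ref{prop2}, so $t+\eta\geq\mu+d^{-2}\geq z$. In both cases Lemma~\ref{sandwich}, with (\ref{hatclt}) in (II), shows that $\Lambda\leq\lambda_1\leq\Lambda+\eta$ with probability $1-o(1)$. By (\ref{pois}),
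\begin{equation}\label{jump}
m(t-3\eta)\to\infty,\qquad m(t+\eta)\to0.
\end{equation}

If $\Lambda_x>t-3\eta$, then $\phi_x(t+\eta)\geq(\frac{t-3\eta}{t+\eta})^{r+1}\phi_x(t-3\eta)\geq t-Cr\eta$. Add an edge from a neighbor of $x$ to a vertex outside the ball of radius $1$ around $x$. This raises $b_2$ by at least $1$, and hence $\phi_x(t+\eta)$ by at least $cz^{-6}\gg r\eta$, so afterwards $\Lambda_x>t+\eta$. On $\Omega$ there are at least $Kn/2$ choices for the new edge, each multiplying the probability of the graph by $p/(1-p)$, and any resulting graph arises in at most $M_x$ ways. Thus
\begin{equation}\label{bias}
n\E[M_x\chi_{\Lambda_x>t+\eta}]\geq\frac{dK}{2}\big(m(t-3\eta)-o(1)\big).
\end{equation}

It remains to bound the left-hand side. Note that $dK\geq(\log n)^{0.09}$. The event $\Omega^c$ and the hubs that are not isolated contribute $O(n^{-7}+z^4\varepsilon)=o(1)$. The event $M_x\leq C_1dK$ contributes at most $C_1dKm(t+\eta)=o(dK)$. In the remaining case $M_x=u>C_1dK$, and (\ref{rough}) gives $z^2-Cu/z^2\leq D_x\leq Cz^2$. Given such a degree, $M_x=u$ has probability at most $e^{-u}$ if $C_1$ is large. So this case contributes at most
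\[\sum_{u>C_1dK}ue^{-u}\cdot n\PP(z^2-Cu/z^2\leq D_x\leq Cz^2).\]
The factor $n\PP(\cdots)$ is at most $e^{u/2}$. In (II), this is because $u\gg\log n$. In (III), $z^2=k$, $n\pi_{k+1}<\log n$, and $\pi_{j-1}/\pi_j\leq(\log n)^2$ for $j\leq k+1$, so the factor is at most $(\log n)^{C(1+u/z^2)}\leq e^{u/2}$. Hence the left-hand side of (\ref{bias}) is $o(dK)$, contradicting (\ref{jump}).
\end{proof}

\subsection{Forests}\label{s43}

In regime (IV), $\lambda_1$ may take a single value with probability tending to $1$, so a different obstruction is needed.

\begin{proposition}\label{prop4}
In (IV), there are no deterministic $t_n$ with $(\lambda_1-t_n)/\sigma\Rightarrow N(0,2)$, and $\Var(\lambda_1)/\sigma^2\to\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the set of forests in which every component has at most $\log n$ vertices and at least $n/2$ vertices have degree $0$. In expectation there are $O(d)$ cycles, at most $nd$ edges, and at most $ne^jd^{j-1}$ subtrees with $j$ vertices. Hence $\PP(\mathcal F)\to1$.

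\underline{Step 1:} Root a tree at a vertex of maximal degree $D$, and suppose $s$ of its edges avoid the root. Then its largest eigenvalue $\lambda$ satisfies
\begin{equation}\label{tree}
\lambda^2\leq D+3\sqrt s.
\end{equation}
Indeed, its adjacency matrix is $F+F^T$, where $F_{xy}$ indicates that $y$ is a child of $x$. The rows of $F$ have disjoint supports, as do those of $F^2$, so $\|F\|^2\leq D$ and $\|F^2\|^2\leq s$. With $Q=[F\ \ F^T]$,
\[(F+F^T)^2=QQ^T+F^2+(F^T)^2,\qquad Q^TQ=\begin{pmatrix}F^TF&(F^T)^2\\F^2&FF^T\end{pmatrix},\]
and $\|QQ^T\|=\|Q^TQ\|\leq D+\sqrt s$.

\underline{Step 2:} With probability $1-o(1)$, every component attaining $\lambda_1$ has $s\leq s_0:=(\log n)^{1/3}$. By (\ref{maxdeg}) and (\ref{tree}), it can be assumed that $D\geq k-3\sqrt s$ and $D+s\leq\log n$. There are $D(D+s)^{s-1}$ forests on $D+s$ labeled vertices with $D$ prescribed roots. So the expected number of rooted subtrees with parameters $D,s$ is at most
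\[\frac{nd^D}{D!}\Big(\frac{ed\log n}{s}\Big)^s.\]
For $s>s_0$ the second factor is at most $d^{s/5}$. The first is at most $d^{-C\sqrt s}$, because $n\pi_{k+1}<\log n\leq d^{-2}$ and $\pi_{j-1}/\pi_j\leq d^{-3}$ for $j\leq k+1$. The sum over $D\leq\log n$ and $s>s_0$ tends to $0$.

\underline{Step 3:} The adjacency matrix of a tree with $s\leq s_0$ and at most $\log n$ vertices has rank at most $2s_0+2$. Its largest eigenvalue is thus an algebraic integer of degree at most $2s_0+2$, with all conjugates bounded by $\log n$. A nonzero difference of two such numbers is an algebraic integer of degree at most $(2s_0+2)^2$. Its conjugates are bounded by $2\log n$ and their product is a nonzero integer, so its modulus is at least $(2\log n)^{-(2s_0+2)^2}=n^{-o(1)}\gg\sigma$. Therefore, with probability $1-o(1)$, $(\lambda_1-t_n)/\sigma$ lies in a deterministic set whose gaps tend to infinity. This excludes the limit $N(0,2)$.

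\underline{Step 4:} For each $G\in\mathcal F$, choose a unit top eigenvector $u$ supported on one component, and a vertex $x$ with $u_x^2\geq1/\log n$. Obtain $G'$ by joining $x$ to any vertex $y\neq x$ of degree $0$. Restricting the quadratic form to the span of $u$ and the indicator of $y$ gives $\lambda_1(G')(\lambda_1(G')-\lambda_1(G))\geq u_x^2$, so $\lambda_1(G')-\lambda_1(G)\geq(\log n)^{-2}$. The new edge lies in the unique component attaining $\lambda_1(G')$, so each $G'$ arises from at most $2\log n$ pairs $(G,y)$. Also $\PP(G')\geq p\PP(G)$. With $t=\E[\lambda_1]$,
\[\frac{cd}{(\log n)^4}\leq\sum_{(G,y)}p\PP(G)\big[(\lambda_1(G)-t)^2+(\lambda_1(G')-t)^2\big]\leq(d+2\log n)\Var(\lambda_1).\]
Hence $\Var(\lambda_1)/\sigma^2\geq cn(\log n)^{-5}$.
\end{proof}

\subsection{The Three Thresholds}\label{s44}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $n^2(1-p)$ is bounded along a subsequence, then along it the graph is complete with probability bounded below. So $\lambda_1$ has an atom of mass bounded below, and $n^2(1-p)\to\infty$ is necessary in $(a)$ and $(b)$.

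Suppose $\kappa_0\to0$. Then $(c)$ follows from (\ref{window12}). If also $n^2(1-p)\to\infty$, then $(\lambda_1-\mu)/\sigma\Rightarrow N(0,2)$ by (\ref{window0}), which gives $(a)$. In that case (\ref{clt}) is equivalent to $\E[\lambda_1]-\mu=o(\sigma)$, and by (\ref{window12}) this means $\kappa_1\to0$.

Otherwise, pass to a subsequence that lies in a single regime and along which $\kappa_0$ is bounded below. By Lemma~\ref{Ylemma}, the regime is not (I), and $\kappa_1,\kappa_2\to\infty$ along the subsequence. Proposition~\ref{prop3}, with $\sigma=o(\eta)$ and Chebyshev's inequality, and Proposition~\ref{prop4} show that no centering gives the limit $N(0,2)$ and that $\Var(\lambda_1)/\sigma^2\to\infty$ along it. Thus both sides of each equivalence are false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $d=\sqrt{\gamma\ell}$ with $\gamma>0$ fixed, then $\theta\to\gamma/2$. Moreover $\theta$ increases with $d\geq1$ and is negative for $d<1$. By Lemma~\ref{Ylemma}$(a)$, $\kappa_i\to0$ for $d\geq(1+\delta)\sqrt{(2+i)\ell}$, and $\kappa_i\to\infty$ for $d\leq(1-\delta)\sqrt{(2+i)\ell}$. Now apply Theorem~\ref{th1}.
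\end{proof}

\begin{thebibliography}{99}

\bibitem{FK} Z. Füredi and J. Komlós. The eigenvalues of random symmetric matrices. \textit{Combinatorica} 1, 1981.

\bibitem{EKYY} L. Erdős, A. Knowles, H.-T. Yau, and J. Yin. Spectral statistics of Erdős--Rényi graphs I: Local semicircle law. \textit{Ann. Probab.} 41, 2013.

\bibitem{Dia} S. Diaconu. Two CLTs for sparse random matrices. arXiv:2210.09625.

\bibitem{LMZ} G. Lugosi, S. Mendelson, and N. Zhivotovskiy. Concentration of the spectral norm of Erdős--Rényi random graphs. \textit{Bernoulli} 26, 2020. arXiv:1801.02157.

\bibitem{Lei} L. Lei. Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798.

\bibitem{BBK} F. Benaych-Georges, C. Bordenave, and A. Knowles. Largest eigenvalues of sparse inhomogeneous Erdős--Rényi graphs. \textit{Ann. Probab.} 47, 2019.

\bibitem{ADK1} J. Alt, R. Ducatez, and A. Knowles. Extremal eigenvalues of critical Erdős--Rényi graphs. \textit{Ann. Probab.} 49, 2021.

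\bibitem{KS} M. Krivelevich and B. Sudakov. The largest eigenvalue of sparse random graphs. \textit{Combin. Probab. Comput.} 12, 2003.

\bibitem{ADK2} J. Alt, R. Ducatez, and A. Knowles. Poisson statistics and localization at the spectral edge of sparse Erdős--Rényi graphs. \textit{Ann. Probab.} 51, 2023. arXiv:2106.12519.

\bibitem{HM} E. Hiesmayr and T. McKenzie. The spectral edge of constant degree Erdős--Rényi graphs. arXiv:2309.11007.

\bibitem{FO} U. Feige and E. Ofek. Spectral techniques applied to sparse random graphs. \textit{Random Structures Algorithms} 27, 2005.

\bibitem{LLV} C. M. Le, E. Levina, and R. Vershynin. Concentration and regularization of random graphs. \textit{Random Structures Algorithms} 51, 2017. arXiv:1506.00669.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \textit{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BHJ} A. D. Barbour, L. Holst, and S. Janson. \textit{Poisson Approximation}. Oxford University Press, 1992.

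\bibitem{BK} J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. \textit{J. Appl. Probab.} 22, 1985.

\end{thebibliography}

\end{document}
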